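\documentclass[12pt,leqno]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newcommand{\prg}[1]{\par\medskip\refstepcounter{proposition}%
  \noindent{\bf \theproposition\quad #1.}\ }

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\pp}{\overline{p}}
\newcommand{\IH}{I\!\!H}
\newcommand{\BIC}[1]{\IH^{*}_{\pp}(#1/\F)}
\newcommand{\Op}[1]{\Omega^{*}_{\pp}(#1/\F)}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\mk}[1]{\mathfrak{#1}}
\newcommand{\hT}{\widehat{T}}

\title{\Large\bf A short proof of the finiteness of the basic\\
intersection cohomology of a Killing foliation}
\author{Claude}
\date{Autonomous unpublished manuscript}

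\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Saralegi-Aranguren and Wolak: the orbit
foliation $\F$ of an isometric action on a compact manifold $M$ has finite
dimensional basic intersection cohomology $\BIC{M}$, for every perversity $\pp$.
\end{abstract}

\bigskip

Let a Lie group $G$ act by isometries on a compact riemannian manifold $M$, and
let $\F$ be the singular foliation whose leaves are the connected components of
the orbits. Saralegi-Aranguren and Wolak defined its basic intersection
cohomology $\BIC{M}$, or BIC, in \cite{SW1}. They proved in \cite{SW3} that it
is finite dimensional, after the almost free case \cite{ESH,EH}, the compact
case \cite{SW1} and the abelian case \cite{SW2}. That proof, the only one we
know, computes the BIC of a twisted product, deduces finiteness near the closed
isotropy type strata, and blows these strata up repeatedly until the finiteness
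theorem for regular riemannian foliations \cite{ESH} applies.

Our purpose is to reach the same theorem without any of these steps. We use one
induction on $\dim M$ and two facts.
\begin{itemize}
\item[-] The BIC of a tube around a leaf closure injects into the BIC of a
compact manifold which is homogeneous or of smaller dimension
(Proposition \ref{inj}).
\item[-] Finiteness on small tubes implies finiteness on $M$, whatever the
intersections of the tubes may be (Lemma \ref{wilder}).
\end{itemize}
The second fact is Wilder's classical finiteness argument
(cf.\ \cite[II.17]{Br2}). The first one adapts to a whole tube the usual
computation for a cone (cf.\ \cite[Proposition 3.5.2]{SW2}). It borrows two
observations from \cite{SW3}: basic forms are invariant under the closure $K$ of
$G$, and the directions of $K$ transverse to $G$ give closed invariant
$1$-forms. All of this is proved below. Tubes around leaf closures have also
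been used, together with good covers and the regular case, for the ordinary
basic cohomology \cite{W,C}.

\medskip

Section 1 describes the tubes and Section 2 recalls the BIC. The injection is
constructed in Section 3, and the theorem follows in Section 4.

\medskip

Manifolds are Hausdorff and second countable, and have no boundary apart from
explicit factors $[0,1[$. Maps and forms are smooth, up to the boundary when
there is one.

\section{Killing foliations and their tubes}

This section fixes the groups and gives coordinates around a leaf closure.

\prg{Killing foliations}\label{groups}
The isometry group of a compact riemannian manifold is a compact Lie group
\cite[Ch.~II, Theorem 1.2]{K}. Replacing $G$ by the image of its identity
component in this group does not change $\F$. We may therefore fix, for the
whole paper, a compact connected Lie group $K$ and a dense connected Lie
subgroup $G$. Any $K$-manifold $M$, compact or not, carries the {\em Killing
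foliation} by $G$-orbits, always written $\F$. The action need not be effective.
{\em Invariant} means $K$-invariant.

Choose an $\Ad_K$-invariant scalar product on the Lie algebra $\mk{k}$. By
density $\Ad_K$ preserves $\mk{g}$. So $G$ is normal in $K$, and $\mk{g}$,
$\mk{g}^\perp$ are complementary ideals, which must commute. Thus $\Ad_G$ fixes
$\mk{g}^\perp$ pointwise, and by density so does $\Ad_K$. Hence
\begin{equation}\label{central}
\exp(\mk{g}^\perp) \hbox{ is central in } K.
\end{equation}

\prg{Conical charts}
The {\em strata} are the connected components of the sets on which the dimension
of the leaves is constant. The open strata form the {\em regular part} $R$,
which is dense and invariant. The others are {\em singular}. A {\em conical
chart} along a singular stratum $S$ is a foliated diffeomorphism
$$
\varphi\colon(\R^a\times c\Sp^n,\mathcal{H}\times c\G)\longrightarrow (U,\F)
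$$
onto an open subset of $M$, with $\varphi(\R^a\times\{0\})=U\cap S$. Here
$\mathcal{H}$ is a foliation by parallel affine subspaces and $\G$ is a conical
foliation of $\Sp^n$ with leaves of positive dimension. The cone $c\Sp^n$ is the
open unit ball of $\R^{n+1}$, foliated by the origin and the homothetic copies
of the leaves of $\G$. A foliation is {\em conical}, by recursion on the
dimension, if each singular point lies on the axis of such a chart. The
{\em local blow up} of $\varphi$ is
$$
\widehat{\varphi}\colon\R^a\times\Sp^n\times[0,1[\;\longrightarrow U,\qquad
\widehat{\varphi}(x,y,t)=\varphi(x,ty).
$$

\prg{Coordinates}
Let $H\subset K$ be a closed subgroup. The connected subgroup $N$ with Lie
algebra $\mk{n}=\mk{g}\cap\mk{h}$ is normal in $H$. Choose a complement $\mk{m}$
of $\mk{n}$ in $\mk{g}$ and put $\mk{z}=(\mk{g}+\mk{h})^\perp$, so that
$\mk{k}=\mk{m}\oplus\mk{z}\oplus\mk{h}$. Fix bases of $\mk{m}$ and $\mk{z}$. On
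a small open cube $B\subset\mk{m}\times\mk{z}$ centered at $0$, the map
$(u,z)\mapsto\exp(u)\exp(z)H$ is an open embedding into $K/H$.

For an $H$-manifold $F$, let $K\times_HF$ be the quotient of $K\times F$ by
$[kh,w]=[k,hw]$. The maps
$$
\varphi_k\colon B\times F\longrightarrow K\times_HF,\qquad
\varphi_k(u,z,w)=[k\exp(u)\exp(z),w]\qquad(k\in K)
$$
are local trivializations of the bundle $K\times_HF\to K/H$, and they cover it.

\begin{lemma}\label{coord}
In each $\varphi_k$, the tangent spaces of the leaves are spanned by the
$u$-directions and by the tangent spaces of the $N$-orbits in $F$. The field
$\partial/\partial z_i$ is the fundamental vector field $Z_i$ of the $i$-th
basis vector of $\mk{z}$.
\end{lemma}

\begin{proof}
Since $G$ is normal, changing $u$ or moving $w$ by $N$ does not change the
$G$-orbit. The isotropy algebra of $G$ at $[k,w]$ is
$\mk{g}\cap\Ad_k\mk{h}_w=\Ad_k\mk{n}_w$. So the leaf has dimension
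$\dim\mk{m}+\dim N(w)$, and it has no further directions. The last assertion
follows from \eqref{central}.
\end{proof}

\prg{Tubes}\label{tubes}
The leaf closures are the $K$-orbits. By the slice theorem
\cite[Ch.~VI, \S 2]{Br1}, an orbit $K/H$ has arbitrarily small invariant open
neighborhoods equivariantly diffeomorphic to $K\times_HV$, where $V$ is an
orthogonal representation of $H$ and the orbit is the zero section. Split
$V=V_0\oplus V_1$ orthogonally, with $V_0=V^N$. Both summands are $H$-stable.
Let $D$ be the open unit ball of $V_1$. We call
$$
T=K\times_H(V_0\times D)
$$
a {\em tube}. Every orbit has arbitrarily small tubes. To a tube we attach a
manifold $\hT$, a compact $K$-manifold $L$, and an equivariant homotopy
$h_s\colon\hT\to\hT$, $s\in[0,1]$.

\medskip
(a) {\em Regular tubes: $V_1=0$.} By Lemma \ref{coord}, $T$ has no singular
stratum. Put $\hT=T$, $L=K/H$ and $h_s[k,v]=[k,sv]$.

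\medskip
(b) {\em Singular tubes: $V_1\neq0$.} The $N$-orbits define a Killing foliation
$\G$ on the unit sphere $\Sigma$ of $V_1$, with leaves of positive dimension. By
Lemma \ref{coord}, and by induction on the dimension, Killing foliations are
conical and the $\varphi_k$ are conical charts along the stratum
$S=K\times_HV_0$ of $T$. Put
$$
\hT=K\times_H(V_0\times\Sigma\times[0,1[),\qquad L=K\times_H\Sigma,\qquad
h_s[k,v,y,t]=[k,sv,y,st].
$$
Then $\dim L<\dim T$. The map $\hT\to T$, $[k,v,y,t]\mapsto[k,v,ty]$, is the
local blow up of every $\varphi_k$, and it identifies $\{t>0\}$ with
$T\setminus S$. Lemma \ref{coord} provides coordinates $(u,z,v,y,t)$ on $\hT$
and $(u,z,y)$ on $L$.

\medskip
In both cases $h_1=\id$ and $h_0=\iota\circ r$, where $r\colon\hT\to L$ is the
projection and $\iota\colon L\to\hT$ is its zero section.

\section{Basic intersection cohomology}

We recall the definitions of \cite{SW1,SW2,SW3} and derive from them the two
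elementary properties we need. A form on a manifold with a conical foliation is
only assumed to be defined on the regular part.

\prg{Perverse forms and their degree}\label{perv}
{\em Perverse forms} on $M\times[0,1[^b$ are defined recursively. If $M$ has no
singular stratum, every form is perverse. Otherwise, $\omega$ is perverse if for
each conical chart $\varphi$ the form $(\widehat{\varphi}\times\id)^*\omega$
extends from $\{t>0\}$ to a perverse form $\omega_\varphi$ on
$\R^a\times\Sp^n\times[0,1[^{b+1}$.

Let $S$ be a singular stratum and $p\geq0$ an integer. The inequality
$\|\omega\|_S\leq p$ means that, in each conical chart along $S$, the
restriction of $\omega_\varphi$ to $\{t=0\}$ is killed by contraction with any
$p+1$ vectors tangent to $\Sp^n$. For $p<0$ it means that this restriction is
zero, and for $p=\infty$ it is no condition. This defines the {\em perverse
degree} $\|\omega\|_S$.

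These definitions are independent of the chart. Namely, if two conical charts of
a point have nested images, the change of chart lifts to a foliated embedding of
the local blow ups \cite[Proposition 1.3.1]{SW2}, and both conditions need only
be checked in one conical chart at each singular point
\cite[2.1.1\,(c) and 2.2.1\,(b)]{SW1}. In particular they are local. We quote
nothing else about perverse forms.

\prg{The BIC}
A form $\omega$ is {\em basic} if $i_X\omega=i_Xd\omega=0$ for all vectors $X$
tangent to the leaves. On a $K$-manifold such a form is $G$-invariant, since $G$
is connected. By density,
\begin{equation}\label{inv}
\hbox{every basic form is $K$-invariant.}
\end{equation}
A {\em perversity} $\pp$ assigns an arbitrary element of
$\mathbb{Z}\cup\{\pm\infty\}$ to each singular stratum. The complex $\Op{M}$
consists of the basic perverse forms with $\|\omega\|_S\leq\pp(S)$ and
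$\|d\omega\|_S\leq\pp(S)$ for all singular strata $S$. Its cohomology is
$\BIC{M}$. Open subsets of $M$ inherit the perversity.

\prg{Mayer--Vietoris}\label{MV}
Let $f$ be an invariant smooth function on the whole of $M$. It is basic, its
pull-backs by successive local blow ups are smooth, and $f\circ\widehat{\varphi}$
is constant on each sphere $\{x\}\times\Sp^n\times\{0\}$. So multiplication by
$f$ or by $df$ preserves perverse forms and does not raise perverse degrees.
Hence multiplication by $f$ preserves $\Op{M}$. Invariant partitions of unity
exist by averaging over $K$. For invariant open sets $W_1,W_2$ we thus have the
exact sequence
$$
0\to\Op{(W_1\cup W_2)}\to\Op{W_1}\oplus\Op{W_2}\to\Op{(W_1\cap W_2)}\to0,
$$
which is natural for restriction to smaller invariant open sets.

\prg{Parameters}
A {\em parameter space} is a finite product $P$ of open intervals and copies of
$[0,1[$, foliated by the directions of some of the open intervals. Let $Y$ carry
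a conical foliation. The singular strata of $Y\times P$ are the $S'\times P$,
with $S'$ singular in $Y$, and we abbreviate $\|\cdot\|_{S'\times P}$ to
$\|\cdot\|_{S'}$.

\begin{lemma}\label{param}
Let $\Theta$ be one of the following operators on the forms of $Y\times P$:
\begin{itemize}
\item[\rm(a)] $(\id_Y\times f)^*$, where $f\colon P'\to P$ is a map of parameter
spaces;
\item[\rm(b)] $dx\wedge i_{\partial/\partial x}$, where $x$ is a coordinate of
$P$;
\item[\rm(c)] $\omega\mapsto\int_0^1i_{\partial/\partial s}
(\id_Y\times h)^*\omega\,ds$, where $h\colon P\times[0,1]\to P$ is a homotopy.
\end{itemize}
If $\omega$ is perverse, then $\Theta\omega$ is perverse and
$\|\Theta\omega\|_{S'}\leq\|\omega\|_{S'}$ for each singular stratum $S'$ of
$Y$.
\end{lemma}

\begin{proof}
We use induction on $\dim Y$, for all parameter spaces at once. The form
$\Theta\omega$ is smooth on the regular part, which is all that is required if
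$Y$ has no singular stratum. Otherwise, by \ref{perv}, it is enough to use the
product charts given by the conical charts $\varphi$ of $Y$. Since $\Theta$ acts
only on the parameters, it commutes with $(\widehat{\varphi}\times\id)^*$. So the
pull-back of $\Theta\omega$ extends to the form $\Theta(\omega_\varphi)$. This
form is perverse by the induction hypothesis, applied to $\Sp^n$ and the
parameter space $\R^a\times[0,1[\,\times P$. Finally, $\Theta$ commutes with
restriction to $\{t=0\}$ and, up to sign, with contraction by vector fields of
$\Sp^n$. This gives the inequality.
\end{proof}

\section{The BIC of a tube}

We fix a tube $T$ with a perversity $\pp$, and compare its BIC with that of $L$
(cf.\ \ref{tubes}).

\prg{The radial homotopy}\label{radial}
Suppose first that $T$ is singular, and put $p=\pp(S)$. The strata of $\hT$ are
the inverse images under $r$ of those of $L$, and their traces on $\{t>0\}$ are
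the strata of $T\setminus S$. So $\pp$ induces perversities on $\hT$ and $L$.
Identifying a form with its extension to $\hT$, we have
\begin{equation}\label{ident}
\Op{T}=\bigl\{\omega\in\Op{\hT}\ :\ \|\omega\|_S\leq p
\hbox{ and }\|d\omega\|_S\leq p\bigr\},
\end{equation}
where $\|\cdot\|_S$ is the degree in the variable $y$ on $\{t=0\}$. Indeed, for
$\omega$ on the left, the extensions $\omega_{\varphi_k}$ agree on overlaps by
density. By continuity they remain basic at $t=0$ and keep their bounds along
the other strata. Conversely, a form on the right satisfies the required
conditions at the points of $S$, in the charts $\varphi_k$. It satisfies them on
$T\setminus S$ by Lemma \ref{param}\,(a).

Now let $T$ be any tube, and define
$Q\omega=\int_0^1i_{\partial/\partial s}h^*\omega\,ds$ for forms on $\hT$. Each
$h_s$ preserves the regular part of $\hT$, so the usual homotopy formula holds:
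\begin{equation}\label{hom}
\omega-r^*\iota^*\omega=dQ\omega+Qd\omega .
\end{equation}
By equivariance, $\iota^*$, $r^*$ and $Q$ commute up to sign with contraction by
the fundamental vector fields of $G$. In the singular case they are, in
coordinates, operators of Lemma \ref{param} with $Y=\Sigma$. Using \eqref{hom}
to control $dQ\omega$, we obtain well defined operators
$$
\iota^*\colon\Op{\hT}\to\Op{L},\qquad r^*\colon\Op{L}\to\Op{\hT},
$$
$$
Q\colon\Op{\hT}\to\Omega^{*-1}_{\pp}(\hT/\F).
$$
Moreover, in the singular case $h_s$ preserves $\{t=0\}$ and leaves $y$
unchanged, so
\begin{equation}\label{Qdeg}
\|Q\omega\|_S\leq\|\omega\|_S .
\end{equation}

The pull-back $r^*\beta$ of a form on $L$ may violate the bound along $S$. The
next lemma lets us discard its offending terms.

\begin{lemma}\label{split}
Let $T$ be singular and $\beta\in\Omega^q_{\pp}(L/\F)$. In the coordinates
$(u,z,y)$, let $\beta_j$ be the part of $\beta$ of degree exactly $j$ in $y$,
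with $\beta_j=0$ for $j<0$. Then $\beta_j$ is a well defined element of
$\Omega^q_{\pp}(L/\F)$, and $d(\beta_j)=(d\beta)_{j+1}$ for all
$j\in\mathbb{Z}$.
\end{lemma}

\begin{proof}
We use Lemma \ref{coord}. Being basic, $\beta$ involves neither $u$ nor $du$. By
\eqref{inv} its coefficients do not depend on $z$. Hence
$$
\beta=\sum_I dz_I\wedge\beta^I,\qquad
d\beta=\sum_I(-1)^{|I|}dz_I\wedge d\beta^I,
$$
where the $\beta^I$ are $\G$-basic forms on $\Sigma$. So in each chart $\beta_j$
is basic and $d(\beta_j)=(d\beta)_{j+1}$.

The form $dz_i$ is the same in all the charts $\varphi_k$: it is the only
$1$-form which vanishes on the leaves and on the fibers of $L\to K/H$ and takes
the value $\delta_{il}$ on $Z_l$. The operator $E=\sum_i dz_i\wedge i_{Z_i}$ is
therefore globally defined. It multiplies $dz_I\wedge\beta^I$ by $|I|$. Thus
$\beta_j$ is the component of $\beta$ for the eigenvalue $q-j$, and is obtained
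by applying to $\beta$ a polynomial in $E$. It is then globally defined and, by
Lemma \ref{param}\,(b), perverse with degrees bounded by $\pp$. The same applies
to $(d\beta)_{j+1}$.
\end{proof}

\begin{proposition}\label{inj}
For every tube $T$, the map $\iota^*\colon\BIC{T}\to\BIC{L}$ is injective.
\end{proposition}

\begin{proof}
Let $\omega\in\Op{T}$ be closed, with $\iota^*\omega=d\beta$ for some
$\beta\in\Op{L}$. If $T$ is regular, \eqref{hom} gives
$\omega=d(r^*\beta+Q\omega)$ and we are done.

If $T$ is singular, the bound $\|\omega\|_S\leq p$ gives $(\iota^*\omega)_j=0$
for $j>p$. Put $\beta'=\sum_{j<p}\beta_j$. By Lemma \ref{split},
$\beta'\in\Op{L}$ and
$$
d\beta'=\sum_{j\leq p}(\iota^*\omega)_j=\iota^*\omega .
$$
This includes the extreme cases: $\beta'=0$ if $p\leq0$, and $\beta'=\beta$ if
$p=\infty$. By \ref{radial}, the form
$$
\eta=r^*\beta'+Q\omega
$$
lies in $\Op{\hT}$ and satisfies $d\eta=\omega$. The choice of $\beta'$ and
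\eqref{Qdeg} give $\|\eta\|_S\leq p$. So $\eta\in\Op{T}$ by \eqref{ident}.
\end{proof}

\section{Finiteness of the BIC}

It remains to pass from the tubes to the manifold. For an invariant open set $U$
we abbreviate $\IH^q_{\pp}(U/\F)$ to $\IH^q(U)$. We write $W\Subset U$ when $W$
has compact closure contained in $U$.

\begin{lemma}[Wilder's argument]\label{wilder}
Let $M$ be a $K$-manifold with a perversity, and suppose that all its tubes have
finite dimensional BIC. Then, for all invariant open sets $W\Subset U$ and all
$q$, the restriction $\IH^q(U)\to\IH^q(W)$ has finite rank.
\end{lemma}

\begin{proof}
We use induction on $q$, the case $q<0$ being trivial. Fix $U$. Call a compact
invariant set $C\subset U$ {\em good} if it has an invariant open neighborhood
$O\subset U$ such that $\IH^q(U)\to\IH^q(O)$ has finite rank. Each orbit in $U$
has a tube contained in $U$, and hence a good compact neighborhood. Finitely
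many of these cover $\overline{W}$. So it suffices to show that the union of two
good sets $C_1,C_2$ is good.

Let $O_1,O_2$ be the corresponding neighborhoods, and choose invariant open sets
$W_i$ with $C_i\subset W_i\Subset O_i$. By \ref{MV} there is a commutative
diagram with exact top row
$$
\begin{CD}
\IH^{q-1}(O_1\cap O_2)@>\delta>>\IH^q(O_1\cup O_2)@>>>\IH^q(O_1)\oplus\IH^q(O_2)\\
@V\rho VV @VVV @.\\
\IH^{q-1}(W_1\cap W_2)@>\delta'>>\IH^q(W_1\cup W_2). @.
\end{CD}
$$
Since $W_1\cap W_2\Subset O_1\cap O_2$, the map $\rho$ has finite rank by the
induction hypothesis. The classes of $\IH^q(U)$ which vanish on both $O_1$ and
$O_2$ form a subspace of finite codimension. Their restrictions to
$O_1\cup O_2$ lie in the image of $\delta$. Their restrictions to $W_1\cup W_2$
therefore lie in the image of $\delta'\rho$, which is finite dimensional. So
$\IH^q(U)\to\IH^q(W_1\cup W_2)$ has finite rank, and $C_1\cup C_2$ is good.
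\end{proof}

We can now prove the theorem of \cite{SW3}.

\begin{theorem}
Let $\F$ be the foliation defined by an isometric action of a Lie group on a
compact manifold $M$. Then $\BIC{M}$ is finite dimensional for every perversity
$\pp$.
\end{theorem}

\begin{proof}
By \ref{groups}, it is enough to treat all compact $K$-manifolds $M$, with all
perversities. We use induction on $\dim M$. Let $T$ be a tube of $M$ and $L$ the
associated compact $K$-manifold.
\begin{itemize}
\item[-] If $T$ is regular, which is the only possibility when $\dim M=0$, then
$L=K/H$. By \eqref{inv} a basic form on $L$ is determined by its value at one
point. So the complex $\Op{L}$ is itself finite dimensional.
\item[-] If $T$ is singular, then $\dim L<\dim M$. So $\BIC{L}$ is finite
dimensional by the induction hypothesis.
\end{itemize}
In both cases $\BIC{T}$ is finite dimensional by Proposition \ref{inj}. Apply
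Lemma \ref{wilder} with $W=U=M$: the identity of $\IH^q_{\pp}(M/\F)$ has finite
rank for each $q$. These spaces vanish for $q>\dim M$, and the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Br1} G.~E.~Bredon, {\em Introduction to compact transformation groups},
Pure and Applied Mathematics 46, Academic Press, 1972.

\bibitem{Br2} G.~E.~Bredon, {\em Sheaf theory}, 2nd ed., Graduate Texts in
Mathematics 170, Springer, 1997.

\bibitem{C} F.~C.~Caramello Jr., {\em Equivariant basic cohomology of singular
Riemannian foliations}, arXiv:2209.12334.

\bibitem{EH} A.~El Kacimi-Alaoui and G.~Hector, {\em D\'ecomposition de Hodge
basique pour un feuilletage riemannien}, Ann. Inst. Fourier 36 (1986), 207--227.

\bibitem{ESH} A.~El Kacimi-Alaoui, V.~Sergiescu and G.~Hector, {\em La
cohomologie basique d'un feuilletage riemannien est de dimension finie},
Math. Z. 188 (1985), 593--599.

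\bibitem{K} S.~Kobayashi, {\em Transformation groups in differential geometry},
Classics in Mathematics, Springer, 1995.

\bibitem{SW1} M.~Saralegi-Aranguren and R.~Wolak, {\em The BIC of a conical
fibration}, Mat. Zametki 77 (2005), 235--257. Numbering as in
arXiv:math/0202013.

\bibitem{SW2} M.~Saralegi-Aranguren and R.~Wolak, {\em The BIC of a singular
foliation defined by an abelian group of isometries}, Ann. Polon. Math. 89
(2006), 203--246; arXiv:math/0401407.

\bibitem{SW3} M.~Saralegi-Aranguren and R.~Wolak, {\em Finiteness of the basic
intersection cohomology of a Killing foliation}, Math. Z. 272 (2012), 443--457;
arXiv:1001.0387.

\bibitem{W} R.~Wolak, {\em Basic cohomology for singular Riemannian foliations},
Monatsh. Math. 128 (1999), 159--163.

\end{thebibliography}

\end{document}
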